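\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}

\title{A one-step proof of the sharp $p$-biased product bound\\ for $r$-cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Liu and Liu proved that $r$-cross-intersecting families $\F_1,\dots,\F_r\subseteq2^{[n]}$ satisfy
\[
    \prod_{i=1}^r\mu_p(\F_i)\le p^r
\]
for all $r\ge2$ and $0\le p\le\frac{r-1}{r}$. We give a simpler proof. We rescale the measure affinely so that the empty family has weight $t$, where $t\in(0,1)$ solves $(p+(1-p)t)^r=t$. The product of the weights can then be bounded by a direct induction on $n$, whose step is a single chain of inequalities. The proof needs no coupling, no comparison of different biases and no isoperimetric inequality. It also identifies the extremal families for $0<p<\frac{r-1}{r}$.
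\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} says that no intersecting family of $k$-subsets of an $n$-set is larger than a star when $n\ge2k$. Its weighted relatives, studied for example in~\cite{FFFLO,FTbook}, allow sets of all sizes and replace cardinality by the \emph{$p$-biased measure}
\[
    \mu_p(\F)=\sum_{A\in\F}p^{|A|}(1-p)^{n-|A|},
    \qquad \F\subseteq2^{[n]}.
\]
Call $\F_1,\dots,\F_r\subseteq2^{[n]}$ \emph{$r$-cross-intersecting} if there are no sets $A_1\in\F_1,\dots,A_r\in\F_r$ with $A_1\cap\dots\cap A_r=\varnothing$. For instance, $r$ copies of the \emph{$1$-star} $\mathcal S_j=\{A\subseteq[n]:j\in A\}$ have this property, and each copy has measure $p$.

Frankl and Tokushige~\cite[Conjecture~12.13]{FTbook} conjectured that this example maximizes $\prod_i\mu_{p_i}(\F_i)$ as long as no $p_i$ exceeds $\frac{r-1}{r}$. They had earlier proved the analogue for $k$-uniform families~\cite{FT2011}. The case of equal biases is the main theorem of Chang, Liu and Liu~\cite{CLL1}, and it is the subject of this note.

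\begin{theorem}[Chang--Liu--Liu~\cite{CLL1}]\label{thm:main}
For every $r\ge2$ and every $p\in[0,\frac{r-1}{r}]$, all $r$-cross-intersecting families $\F_1,\dots,\F_r\subseteq2^{[n]}$ satisfy
\[
    \prod_{i=1}^r\mu_p(\F_i)\le p^r.
\]
\end{theorem}

As noted in~\cite{CLL1}, the statement fails for $\frac{r-1}{r}<p<1$: one can let each family consist of the sets with more than $\frac{r-1}{r}n$ elements, and take $n$ large.

The proof in~\cite{CLL1} combines two separate results. A coupling gives $\sum_i\mu_q(\F_i)\le r-1$ at the critical bias $q=\frac{r-1}{r}$. This bound is carried to smaller biases by passing to up-closures and applying the comparison inequality $\mu_p(\F)\le\mu_q(\F)^{\log p/\log q}$ for increasing families (see also~\cite[Lemma~2.6]{EKL}). That inequality is isoperimetric in nature, and~\cite{CLL1} derives it by induction from a two-point inequality with a real exponent. The same authors later settled the whole conjecture~\cite{CLL2}, again by coupling and comparison, with a finer comparison inequality that has three branches.

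Our proof uses neither ingredient. It keeps the bias fixed and proves the following lemma, from which Theorem~\ref{thm:main} follows by AM--GM.

\begin{lemma}\label{lem:weight}
Let $r\ge2$ and $0<p<\frac{r-1}{r}$, and let $t$ be the solution of $(p+(1-p)t)^r=t$ in $(0,1)$. Define the \emph{weight} of a family $\F$ by
\[
    w(\F):=t+(1-t)\mu_p(\F).
\]
If $\F_1,\dots,\F_r\subseteq2^{[n]}$ are $r$-cross-intersecting, then $\prod_{i=1}^r w(\F_i)\le t$.
\end{lemma}

Here is why the weights help. Suppose we try to bound the product of the measures by deleting one coordinate. Each family gives two smaller families, one contained in the other, and the induction goes through whenever the ratio of their measures is at least $t$ for some family. The only obstacle is that all these ratios may be smaller than $t$. Weights lie in $[t,1]$, so for weights this cannot happen. Nothing is lost in the rescaling, because a $1$-star has weight exactly $t^{1/r}$.

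The number $t$ is familiar from Frankl's random walk method~\cite{Frankl}. Using shifting and that method, Tokushige~\cite[Theorem~10]{Tok3wise} and Shimizu and Tokushige~\cite{ST} obtained bounds which, in the present setting, read $\prod_i\mu_p(\F_i)\le t$. This falls short of Theorem~\ref{thm:main}, since $t>p^r$. The new point of Lemma~\ref{lem:weight} is that the same bound holds for the larger quantities $w(\F_i)$, and that it is then both sharp and easy to prove. The form of the induction, which takes a section of one set and projections of the others, appears in Talagrand's inequality on control by several points~\cite[Section~3.1]{Talagrand}. For $r=2$ the lemma is equivalent to a known eigenvalue bound; see Section~\ref{sec:unequal}.

\medskip\noindent\emph{Further consequences.}
The induction also gives the equality case for $0<p<\frac{r-1}{r}$, and a version of Lemma~\ref{lem:weight} with unequal biases. We do not reprove the stability theorem of~\cite{CLL1} or the unequal-bias product theorem of~\cite{CLL2}.

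\medskip\noindent\emph{Organization.}
Sections~\ref{sec:pre} and~\ref{sec:proof} contain the entire proof and quote nothing from the literature. The consequences and two questions are in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}
We write $[n]=\{1,\dots,n\}$ and allow $n=0$, in which case the only subset is $\varnothing$ and it has measure $1$. For $n\ge1$ and $\F\subseteq2^{[n]}$, define two families on $[n-1]$ by
\[
    \F^-:=\{A\in\F:n\notin A\},
    \qquad
    \F^+:=\{A\setminus\{n\}:A\in\F\}.
\]
Their measures are taken in $2^{[n-1]}$. We have $\F^-\subseteq\F^+$, and conditioning on the element $n$ gives
\begin{equation}\label{eq:split}
    \mu_p(\F)\le p\,\mu_p(\F^+)+(1-p)\,\mu_p(\F^-).
\end{equation}

\subsection{The fixed point}
Let $r\ge2$ and $0<p<\frac{r-1}{r}$. The polynomial
\[
    h(s):=\bigl(p+(1-p)s\bigr)^r
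\]
is strictly convex on $[0,1]$, with $h(0)>0$, $h(1)=1$ and $h'(1)=r(1-p)>1$. Thus $h(s)-s$ is positive at $0$ and negative just below $1$, so it has a zero $t\in(0,1)$. By strict convexity this zero is unique, and
\begin{equation}\label{eq:chord}
    h(s)\le s\quad\text{for all }s\in[t,1],
\end{equation}
with equality only at the two endpoints.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The weight lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
All weights lie in $[t,1]$. We use induction on $n$. If $n=0$, the families cannot all contain $\varnothing$, so one of them is empty and has weight $t$.

Let $n\ge1$, and put $x_i:=w(\F_i^-)$ and $y_i:=w(\F_i^+)$, so that $t\le x_i\le y_i\le1$. Choose $k$ for which $s:=x_k/y_k$ is largest. Then $s\in[t,1]$. The family $\F_k^-$ and the families $\F_i^+$, $i\ne k$, are $r$-cross-intersecting, because an intersection involving a member of $\F_k^-$ does not contain $n$ and so is unchanged when $n$ is deleted from the other sets. Therefore
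\begin{equation}\label{eq:chain}
    \prod_{i=1}^r w(\F_i)
    \le\prod_{i=1}^r\bigl(py_i+(1-p)x_i\bigr)
    \le h(s)\prod_{i=1}^r y_i
    \le s\prod_{i=1}^r y_i
    =x_k\prod_{i\ne k}y_i
    \le t.
\end{equation}
The four inequalities use, in order, \eqref{eq:split} with the fact that $w$ is an increasing affine function of $\mu_p$, the bounds $x_i\le sy_i$, the inequality \eqref{eq:chord}, and the induction hypothesis.
\end{proof}

\subsection{Proof of the product bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed families both sides are polynomials in $p$, so by continuity we may assume $0<p<\frac{r-1}{r}$. Let $g$ and $W$ be the geometric means of the numbers $\mu_p(\F_i)$ and $w(\F_i)$, respectively. Applying AM--GM to each of the two terms on the left,
\[
    \frac tW+\frac{(1-t)g}{W}
    \le\frac1r\sum_{i=1}^r\frac{t}{w(\F_i)}
      +\frac1r\sum_{i=1}^r\frac{(1-t)\mu_p(\F_i)}{w(\F_i)}
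    =1.
\]
(This is the usual proof of a special case of H\"older's inequality.) By Lemma~\ref{lem:weight} and the definition of $t$,
\begin{equation}\label{eq:finish}
    t+(1-t)g\le W\le t^{1/r}=p+(1-p)t=t+(1-t)p.
\end{equation}
Hence $g\le p$, which is the assertion.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

\subsection{The equality case}

All equality cases of Theorem~\ref{thm:main} were determined in~\cite{CLL2}. Below the critical bias they can be read off from \eqref{eq:chain}.

\begin{proposition}
If $0<p<\frac{r-1}{r}$ and equality holds in Theorem~\ref{thm:main}, then $\F_1=\dots=\F_r=\mathcal S_j$ for some $j\in[n]$.
\end{proposition}

\begin{proof}
The families are non-empty, so $n\ge1$. By \eqref{eq:finish} we have $\prod_iw(\F_i)=t$. Hence \eqref{eq:chain} holds with equality throughout, whichever element $j$ is deleted in place of $n$. Its second inequality then gives $x_i=sy_i$ for all $i$, and its third gives $s\in\{t,1\}$.

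If $s=t$ for some $j$, then $x_i=t$ and $y_i=1$ for all $i$. That is, $\F_i^-$ is empty and $\F_i^+$ contains every subset of $[n]\setminus\{j\}$, so $\F_i=\mathcal S_j$. Otherwise $s=1$ for every $j$. Then $\F_i^-=\F_i^+$ for every $j$, so each $\F_i$ is closed under deleting elements and contains $\varnothing$. This is impossible for $r$-cross-intersecting families.
\end{proof}

\subsection{Weights for unequal biases}\label{sec:unequal}

\begin{proposition}\label{prop:unequal}
Let $r\ge2$, and let $p_1,\dots,p_r\in(0,1)$ satisfy $\sum_ip_i<r-1$. Let $t$ be the fixed point in $(0,1)$ of $h(s):=\prod_{i=1}^r(p_i+(1-p_i)s)$. Then all $r$-cross-intersecting families $\F_1,\dots,\F_r\subseteq2^{[n]}$ satisfy
\[
    \prod_{i=1}^r\bigl(t+(1-t)\mu_{p_i}(\F_i)\bigr)\le t,
\]
and a common $1$-star gives equality.
\end{proposition}

\begin{proof}
Again $h$ is strictly convex on $[0,1]$, with $h(0)>0$, $h(1)=1$ and $h'(1)=\sum_i(1-p_i)>1$. So $t$ exists, is unique and satisfies \eqref{eq:chord}. Repeat the proof of Lemma~\ref{lem:weight}, using $p_i$ in the $i$th weight and in the $i$th factor of \eqref{eq:chain}. For a common $1$-star the left side is $h(t)=t$.
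\end{proof}

For $r=2$ we have $t=\frac{p_1p_2}{(1-p_1)(1-p_2)}$. Writing $a=\mu_{p_1}(\F_1)$ and $b=\mu_{p_2}(\F_2)$, the inequality rearranges to
\[
    ab\le t(1-a)(1-b).
\]
This is the Hoffman-type bound given by the eigenvalue method for two families (compare~\cite{TokEigen}). Proposition~\ref{prop:unequal} extends it to $r$ families. It does not by itself give $ab\le p_1p_2$ when $p_1\ne p_2$, since it permits $a=b=\sqrt t/(1+\sqrt t)$, whose product is then larger than $p_1p_2$.

\subsection{Further questions}

\begin{itemize}
    \item \emph{Unequal biases.} Can a different choice of weights give a similarly short proof of the full product theorem of~\cite{CLL2}?
    \item \emph{Stability.} Can the stability theorem of~\cite{CLL1} be obtained without Fourier analysis, by keeping track of the losses in \eqref{eq:chain}?
\end{itemize}

\end{document}
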